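\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Pushforwards of klt pairs via injectivity]{Pushforwards of klt pairs to abelian varieties via the injectivity theorem}
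\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meng's theorem that pluricanonical pushforwards of klt pairs to an abelian variety are direct summands of pushforwards of canonical bundles, become globally generated after a single isogeny, and have the Chen-Jiang decomposition. One application of the Esnault-Viehweg injectivity theorem replaces both the singular Hermitian metrics and the induction on the abelian variety. The minimal model program is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main results of \cite{Men21}, which concern pushforwards of projective klt pairs to abelian varieties over $\C$.

The pushforward of the canonical bundle of a smooth projective variety to an abelian variety has the Chen-Jiang decomposition by \cite{CJ18, PPS17}. This was extended to pluricanonical bundles in \cite{LPS20}, and then to klt pairs by Meng \cite{Men21} and independently by Jiang \cite{Jia20}. All three extensions depend on singular Hermitian metrics on direct images, the method of \cite{CP17, HPS18}. The terminology is recalled in Section \ref{2}.

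We prove the following statements, which are \cite[Theorems 1.1, 1.2 and 1.3]{Men21} in their full generality. In all of them, $(X,\Delta)$ is a klt pair, $f\colon X\to A$ is a morphism to an abelian variety, and $D$ is a Cartier divisor with
\begin{equation}\label{setting}
D\sim_{\Q}m(K_X+\Delta),\qquad m\in\Q,\quad m\geq1.
\end{equation}

\begin{thm}\label{main1}
There is one isogeny $\varphi\colon A'\to A$ for which all the sheaves $\varphi^*f_*\cO_X(lD)$, $l\geq1$, are globally generated.
\end{thm}

\begin{thm}\label{main2}
The sheaf $f_*\cO_X(D)$ is a direct summand of $(f\circ h)_*\omega_Z$ for some smooth projective variety $Z$ and some generically finite surjective morphism $h\colon Z\to X$.
\end{thm}

\begin{thm}\label{main3}
Let $\varphi$ be an isogeny as in Theorem \ref{main1}. There are finitely many fibrations of abelian varieties $p_i\colon A\to A_i$, nonzero M-regular sheaves $\cF_i$ on $A_i$, and line bundles $\alpha_i\in\Pic^0(A)$ with $\varphi^*\alpha_i$ trivial, such that
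$$f_*\cO_X(D)\cong\bigoplus_{i}(\alpha_i\otimes p_i^*\cF_i).$$
\end{thm}

We prove Theorem \ref{main2} first. The starting point is the same as in \cite{LPS20, Men21, Jia20}. Given a pluricanonical pushforward $\cF$, one constructs a GV-subsheaf $\cG$ which has the same sections as $\cF$ after every twist by $\alpha\in\Pic^0(A)$, and one wants to show that $\cG=\cF$. The quotient is a GV-sheaf, so the only obstruction is the connecting map
$$H^0(A,(\cF/\cG)\otimes\alpha)\longrightarrow H^1(A,\cG\otimes\alpha).$$
In \cite{LPS20, Men21} it is handled by induction on $\dim A$, with an analytic splitting theorem for the isolated points of $V^1(A,\cG)$, and with generic base change and Koll\'ar's torsion-freeness theorem for the other components. Jiang's shorter argument uses the Iitaka fibration in place of the induction, and applies an analytic flatness theorem on the general fiber of a quotient of $A$.

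Our observation is that this map is zero for a suitable choice of $\cG$. On a resolution, we obtain $\cG$ by subtracting a divisor $T$ so that what remains has the form $K_Y+B$. The customary rounding puts the coefficients of $B$ in $[0,1)$. We put them in $(0,1]$. The pair is then only log canonical, but $T$ is supported on $B$, and this is exactly the hypothesis of the injectivity theorem. The equality $\cG=\cF$ follows at once (Proposition \ref{key}). When this equality is applied to $ND$ with $N\geq2$, division by $N$ turns the log canonical bound into a klt bound for $D$ (Proposition \ref{klt}). A cyclic cover then gives Theorem \ref{main2}.

The other two theorems follow from the known case of canonical bundles, apart from the independence of $\varphi$ from $l$. In \cite{Men21} this independence comes from the finite generation theorem of \cite{BCHM}. We obtain it by applying Theorem \ref{main2} to small perturbations of $\Delta$.

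Besides standard facts, the proof of Theorem \ref{main2} uses three results: generic vanishing \cite{PS14}, the density of torsion points in cohomological support loci \cite{Shi16}, and the $E_1$-degeneration for unitary local systems \cite{Tim87}. The first two are also used in \cite{Men21, Jia20}, and the third is already used in \cite{Shi16}. All three apply to log canonical pairs, for which the theorems above are false by \cite{BA26}. The decomposition theorem of \cite{PPS17} is needed only for canonical bundles of smooth varieties, as in the earlier proofs, and only after Theorem \ref{main2} has been established.

Several devices below are borrowed. Absorbing a fixed part into the boundary goes back to Viehweg, and we use the form in \cite[proof of Theorem 1.7]{PS14}. The final boundary in Proposition \ref{klt} is built from $ND$ as in \cite[Proposition 3.4]{Men21}, where the theorem for $ND$ is assumed. The passage from torsion twists to all twists is that of \cite[Proposition 3.5]{Men21}, which follows \cite{LPS20}. The contribution here is the use of injectivity to remove the connecting map, the estimate \eqref{strict}, and the perturbation argument for the uniform isogeny.

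A further route is given in \cite[Proposition 3.7]{Men21} when the general fiber of $f$ has a good minimal model. The existence of such models has been announced in recent preprints, see for instance \cite{HL26}. That route rests on much deeper results, and we make no use of it.

\section{Preliminaries}\label{2}

Varieties are irreducible and projective over $\C$, and boundaries are effective $\Q$-divisors. By a \emph{fibration} we mean a surjective morphism whose fibers are connected. We abbreviate simple normal crossings to snc, and write $\Theta_{\mathrm{red}}$ for the sum of the components of an effective $\Q$-divisor $\Theta$.

\begin{defi}
For a coherent sheaf $\cF$ on an abelian variety $A$, consider the closed sets
$$V^i_r(A,\cF)=\{\alpha\in\Pic^0(A)\mid h^i(A,\cF\otimes\alpha)\geq r\},\qquad V^i(A,\cF)=V^i_1(A,\cF).$$
One calls $\cF$ a \emph{GV-sheaf} if $\codim V^i(A,\cF)\geq i$ for all $i>0$, and \emph{M-regular} if these inequalities are strict. A \emph{Chen-Jiang decomposition} of $\cF$ is a decomposition as in Theorem \ref{main3} in which the $\alpha_i$ are only required to be torsion.
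\end{defi}

\begin{lemma}\label{compare}
Let $\cG\subseteq\cF$ be GV-sheaves on $A$. Suppose that, for all $\alpha\in\Pic^0(A)$, the map $H^i(A,\cG\otimes\alpha)\to H^i(A,\cF\otimes\alpha)$ is bijective for $i=0$ and injective for $i=1$. Then $\cG=\cF$.
\end{lemma}

\begin{proof}
Put $\cH=\cF/\cG$. The long exact sequence gives $V^0(A,\cH)=\emptyset$ and $V^i(A,\cH)\subseteq V^i(A,\cF)\cup V^{i+1}(A,\cG)$, so $\cH$ is a GV-sheaf. A GV-sheaf with empty $V^0$ is zero, see \cite{Hac04} or \cite[Lemma 7.4]{HPS18}.
\end{proof}

We need two known facts about log canonical pairs.

\begin{thm}[Popa-Schnell, Shibata]\label{known}
Let $(X,\Delta)$ be a log canonical pair, $f\colon X\to A$ a morphism to an abelian variety, $k$ a positive integer, and $L\sim_{\Q}k(K_X+\Delta)$ a Cartier divisor.
\begin{enumerate}
\item[$\mathrm{(i)}$] $f_*\cO_X(L)$ is a GV-sheaf.
\item[$\mathrm{(ii)}$] For $r\geq1$, the set $V^0_r(A,f_*\cO_X(L))$ is a finite union of torsion translates of abelian subvarieties. In particular, its torsion points are dense in it.
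\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 1.7 and Variant 5.5]{PS14}; for the formulation with $\Q$-linear equivalence see also \cite[Remark 2.2]{Jia20}. Part (ii) is \cite[Theorem 1.3]{Shi16}.

Next is the injectivity theorem of Esnault and Viehweg \cite{EV86}, \cite[\S5]{EV92}, in the form that allows coefficients equal to $1$ \cite{Amb14}. It is usually stated for $\Q$-linear equivalence. We need twists that are not torsion, so we recall the standard deduction from Hodge theory.

\begin{lemma}\label{inj}
Let $Y$ be smooth, and let $B=\sum b_iB_i$ be a $\Q$-divisor with snc support and $0<b_i\leq1$. Let $\cL$ be a line bundle numerically equivalent to $K_Y+B$, and $T$ an effective divisor with $\Supp T\subseteq\Supp B$. Then $H^q(Y,\cL)\to H^q(Y,\cL(T))$ is injective for all $q$.
\end{lemma}

\begin{proof}
We use the analytic topology. Put $d=\dim Y$, $\Sigma=B_{\mathrm{red}}$, $U=Y\setminus\Sigma$ and $a_i=1-b_i$, and write $\cL=\Omega^d_Y(\log\Sigma)\otimes\cM$. For sufficiently divisible $n$ we have $\cM^{\otimes n}\cong\beta(-\sum na_iB_i)$ with $\beta\in\Pic^0(Y)$. The flat unitary connection on $\beta$ gives a logarithmic connection on $\cM^{\otimes n}$ with residues $na_i$. Dividing its local connection forms by $n$, we get a flat logarithmic connection on $\cM$ with unitary monodromy and residues $a_i\in[0,1)$. So $\cM$ is the canonical extension of a unitary local system on $U$. The inclusion of the last term of the de Rham complex gives a commutative square
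\begin{center}
\begin{tikzcd}
H^q(Y,\cL)\arrow[r]\arrow[d] & \mathbb{H}^{d+q}(Y,\Omega^\bullet_Y(\log\Sigma)\otimes\cM)\arrow[d]\\
H^q(U,\cL|_U)\arrow[r] & \mathbb{H}^{d+q}(U,\Omega^\bullet_U\otimes\cM|_U).
\end{tikzcd}
\end{center}
For the canonical extension of a unitary local system, the right arrow is an isomorphism \cite{Del70}, and the spectral sequence with $E_1^{p,q}=H^q(Y,\Omega^p_Y(\log\Sigma)\otimes\cM)$ degenerates at $E_1$ \cite[Theorem 7.1]{Tim87}; both facts are recalled in \cite[\S3]{Shi16}. Hence the top arrow is injective, and so is the left one. The left arrow factors through $H^q(Y,\cL(T))$.
\end{proof}

The last result is the case of canonical bundles. It is not used in the proof of Theorem \ref{main2}.

\begin{thm}\label{canonical}
Let $g\colon Z\to A$ be a morphism from a smooth variety to an abelian variety. Every direct summand of $g_*\omega_Z$ has a Chen-Jiang decomposition, and is a quotient of a finite direct sum of torsion line bundles.
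\end{thm}

The decomposition of $g_*\omega_Z$ is \cite[Theorem A]{PPS17}, and a proof without Hodge modules is given in \cite{Vil20}. It passes to direct summands by \cite[Proposition 3.6]{LPS20}. For the last assertion, an M-regular sheaf on $A_i$ is a quotient of a sum of copies of finitely many general members of $\Pic^0(A_i)$ by \cite[Proposition 2.13]{PP03}, and these can be chosen to be torsion.

\section{Positivity of pushforwards via injectivity}\label{3}

The first proposition says that a divisor which is fixed for all torsion twists of a pluricanonical system is almost entirely fixed relative to $A$.

\begin{prop}\label{key}
Let $g\colon Y\to A$ be a morphism from a smooth variety to an abelian variety, $\Delta_Y$ a $\Q$-divisor with coefficients in $[0,1]$, and $k$ a positive integer. Let
$$L=P+F\sim_{\Q}k(K_Y+\Delta_Y),$$
where $P$ and $F$ are integral divisors, $P$ is semiample, $F$ is effective, and $\Delta_Y+F$ has snc support. Assume that
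\begin{equation}\label{fixed}
H^0(Y,\cO_Y(P)\otimes g^*\alpha)=H^0(Y,\cO_Y(L)\otimes g^*\alpha)
\end{equation}
for all torsion $\alpha\in\Pic^0(A)$. Put
$$\Theta=\Delta_Y+\frac{k-1}{k}F,\qquad T=\lceil\Theta\rceil-\Theta_{\mathrm{red}}.$$
Then $g_*\cO_Y(L-T)=g_*\cO_Y(L)$.
\end{prop}

\begin{proof}
Since $\Theta\leq\Theta_{\mathrm{red}}+F$, we have $0\leq T\leq F$. Every component of $\Theta$, and in particular every component of $T$, appears in $\Theta-T$ with coefficient in $(0,1]$. Choose $n\geq1$ with $|nP|$ base point free and a general $H\in|nP|$, possibly zero. Then
$$L-T\sim_{\Q}K_Y+\Delta_Y+\frac{k-1}{k}(P+F)-T\sim_{\Q}K_Y+B,$$
where $B=\Theta-T+\frac{k-1}{kn}H$ has snc support and coefficients at most $1$, and $\Supp T\subseteq\Supp B$. By Theorem \ref{known}(i), both
$$\cG=g_*\cO_Y(L-T)\quad\text{and}\quad\cF=g_*\cO_Y(L)$$
are GV-sheaves. We check the two conditions of Lemma \ref{compare}.

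By \eqref{fixed} and $T\leq F$, the closed set $V^0_r(A,\cG)$ contains the torsion points of $V^0_r(A,\cF)$. By Theorem \ref{known}(ii) it contains all of $V^0_r(A,\cF)$. As $r$ is arbitrary, $H^0(A,\cG\otimes\alpha)=H^0(A,\cF\otimes\alpha)$ for all $\alpha\in\Pic^0(A)$.

For any $\alpha\in\Pic^0(A)$, the Leray spectral sequence gives a commutative square with injective horizontal arrows
\begin{center}
\begin{tikzcd}
H^1(A,\cG\otimes\alpha)\arrow[r,hook]\arrow[d] & H^1(Y,\cO_Y(L-T)\otimes g^*\alpha)\arrow[d]\\
H^1(A,\cF\otimes\alpha)\arrow[r,hook] & H^1(Y,\cO_Y(L)\otimes g^*\alpha).
\end{tikzcd}
\end{center}
The right arrow is injective by Lemma \ref{inj}. Hence so is the left one.
\end{proof}

For klt pairs, this reduces an arbitrary $m$ to $m=1$.

\begin{prop}\label{klt}
In the setting of \eqref{setting}, suppose that $f_*\cO_X(D)\neq0$. Then there are a resolution $\mu\colon Y\to X$, a $\Q$-divisor $B$ on $Y$ with snc support and coefficients in $[0,1)$, and a Cartier divisor $M\sim_{\Q}K_Y+B$ such that
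$$f_*\cO_X(D)\cong(f\circ\mu)_*\cO_Y(M).$$
\end{prop}

\begin{proof}
Fix an integer $N\geq2$ such that $k=Nm$ is an integer. Let $\mathfrak a\neq0$ be the relative base ideal of $D$, so that $f^*f_*\cO_X(D)\to\cO_X(D)$ has image $\mathfrak a\cdot\cO_X(D)$. Let $\mathfrak b$ be the sum of the base ideals of the line bundles $\cO_X(ND)\otimes f^*\alpha$, over all torsion $\alpha\in\Pic^0(A)$. Finitely many $\alpha$ suffice in this sum. The sheaf $f_*\cO_X(ND)$ is a nonzero GV-sheaf, so its $V^0$ is nonempty and contains a torsion point by Theorem \ref{known}. Thus $\mathfrak b\neq0$.

Let $\mu\colon Y\to X$ be a log resolution of $(X,\Delta)$, $\mathfrak a$ and $\mathfrak b$, and put $g=f\circ\mu$. Write
$$\mathfrak a\cO_Y=\cO_Y(-R_0),\qquad\mathfrak b\cO_Y=\cO_Y(-F_0),\qquad K_Y+\Delta^+-\Delta^-=\mu^*(K_X+\Delta),$$
with $\Delta^+,\Delta^-\geq0$ sharing no component. The divisor $E=\lceil m\Delta^-\rceil$ is effective and $\mu$-exceptional. Set
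\begin{gather*}
\Delta_Y=\Delta^++\tfrac1mE-\Delta^-,\qquad D_Y=\mu^*D+E,\\
R=R_0+E,\qquad F=F_0+NE,\qquad P=ND_Y-F=N\mu^*D-F_0.
\end{gather*}
Then $\Delta_Y$ has coefficients in $[0,1)$, $D_Y\sim_{\Q}m(K_Y+\Delta_Y)$, and $\mu_*\cO_Y(lD_Y)=\cO_X(lD)$ for $l\geq1$. The definitions of $\mathfrak a$ and $\mathfrak b$ give the following.
\begin{enumerate}
\item[(a)] The image of $g^*g_*\cO_Y(D_Y)\to\cO_Y(D_Y)$ is $\cO_Y(D_Y-R)$. Hence $g_*\cO_Y(D_Y-S)\cong f_*\cO_X(D)$ for every divisor $S$ with $0\leq S\leq R$.
\item[(b)] Condition \eqref{fixed} holds for $L=ND_Y$, and finitely many sections of torsion twists of $\cO_Y(P)$ have no common zero. Raising them to a power that kills the twists, we see that $P$ is semiample.
\end{enumerate}
So Proposition \ref{key} applies, and $g_*\cO_Y(ND_Y)=g_*\cO_Y(ND_Y-T)$ with $T$ as defined there.

Let $\Gamma$ be a prime divisor on $Y$, with coefficients $\delta$, $v$, $r$, $t$ in $\Delta_Y$, $F$, $R$, $T$ respectively. By (a), over some open subset of $A$ meeting $g(\Gamma)$ there is a section $\sigma$ of $g_*\cO_Y(D_Y)$ that vanishes to order exactly $r$ along $\Gamma$. Then $\sigma^N$ is a local section of $g_*\cO_Y(ND_Y-T)$, so
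$$Nr\geq t\geq\delta+\frac{k-1}{k}v-1.$$
Using $m-1\leq(k-1)/N$, and then $\delta<1$ and $N\geq2$, we obtain
\begin{equation}\label{strict}
\delta+\frac{m-1}{k}v\leq\delta+\frac{Nr+1-\delta}{N}=r+\delta+\frac{1-\delta}{N}<r+1.
\end{equation}
Therefore $S=\lfloor\Delta_Y+\frac{m-1}{k}F\rfloor$ satisfies $0\leq S\leq R$, and $M=D_Y-S$ has the required pushforward by (a). Finally, let $H$ be a general member of a base point free system $|nP|$. Since $K_Y+\Delta_Y\sim_{\Q}\frac1k(P+F)$, we have $M\sim_{\Q}K_Y+B$ with
$$B=\Big(\Delta_Y+\frac{m-1}{k}F-S\Big)+\frac{m-1}{kn}H.$$
This divisor has snc support and coefficients in $[0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $f_*\cO_X(D)=0$, any resolution of $X$ will do. Otherwise take $\mu$, $B$ and $M$ from Proposition \ref{klt}. Let $n\geq1$ be minimal such that $nB$ is integral and $n(M-K_Y)\sim nB$. If $n=1$, then $B=0$ and we take $Z=Y$. If $n>1$, the cyclic cover of degree $n$ defined by this linear equivalence is irreducible by minimality. For a resolution $\pi\colon Z\to Y$ of this cover, the usual formula (\cite[Lemma 2.3]{Vie83}, \cite[\S3]{EV92}) reads
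$$\pi_*\omega_Z\cong\bigoplus_{i=0}^{n-1}\cO_Y\big(K_Y+i(M-K_Y)-\lfloor iB\rfloor\big).$$
The summand with $i=1$ is $\cO_Y(M)$, so $h=\mu\circ\pi$ has the required property.
\end{proof}

Combining Theorems \ref{main2} and \ref{canonical}, we get the following.

\begin{coro}\label{single}
In the setting of \eqref{setting}, the sheaf $f_*\cO_X(D)$ has a Chen-Jiang decomposition and is a quotient of a finite direct sum of torsion line bundles.
\end{coro}

This gives an isogeny for each $l$ separately. At this point one could finish the proof of Theorem \ref{main1} by quoting finite generation, as in \cite{Men21}. The argument below needs only the existence of the Iitaka fibration. Its first step, the restriction to an Iitaka fiber, goes back to \cite[Lemma 2.2]{CH01}; see also \cite[Theorem 1.4]{Men21}.

\begin{proof}[Proof of Theorem \ref{main1}]
It suffices to find a finite set $\Lambda$ of torsion line bundles on $A$ such that each $f_*\cO_X(lD)$ is a quotient of a direct sum of members of $\Lambda$. Indeed, multiplication by a common multiple of their orders is then a suitable isogeny. By Corollary \ref{single}, we may disregard finitely many $l$. By the same corollary, all the sheaves vanish if $\kappa(X,D)=-\infty$, so we assume $\kappa(X,D)\geq0$.

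Choose $c\geq1$ such that $|cD|$ is nonempty and defines the Iitaka fibration of $D$ \cite[Theorem 2.1.33]{Laz04}. We get a resolution $\nu\colon X'\to X$, a fibration $u\colon X'\to W$, and an ample divisor $H_W$ on $W$ with $|c\nu^*D-u^*H_W|\neq\emptyset$. Here $W$ is a point if $\kappa(X,D)=0$. Put $f'=f\circ\nu$ and fix a very general fiber $G$ of $u$. It is smooth, and $\kappa(G,\nu^*D|_G)=0$. Consider the closed subgroup
$$\Pi=\{\alpha\in\Pic^0(A)\mid(f'^*\alpha|_G)^{\otimes c}\cong\cO_G\}.$$
Its identity component is $p^*\Pic^0(A_0)$, where $p\colon A\to A_0$ is the cokernel of the homomorphism $\Alb(G)\to A$. Let $\Lambda$ consist of one torsion point from each component of $\Pi$.

We claim that, for $l\geq1$ and torsion $\alpha\in\Pic^0(A)$,
\begin{equation}\label{group}
H^0(X,\cO_X(lD)\otimes f^*\alpha)\neq0\quad\Longrightarrow\quad\alpha\in\Pi.
\end{equation}
There are countably many pairs $(l,\alpha)$ and $G$ is very general, so restriction gives effective divisors $C_1\sim(l\nu^*D+f'^*\alpha)|_G$ and $C_0\sim c\nu^*D|_G$. Then $cC_1\sim_{\Q}lC_0$. As $\kappa(G,C_0)=0$, this forces $cC_1=lC_0$, which proves \eqref{group}.

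Let $H$ be twice an ample divisor on $A_0$ (zero if $A_0$ is a point). Then $\cO_{A_0}(H)\otimes\beta$ is globally generated for all $\beta\in\Pic^0(A_0)$. Since $p\circ f'$ maps $G$ to a point, the line bundle $f'^*p^*\cO_{A_0}(-H)$ is trivial on a neighborhood of $G$, and so its pushforward by $u$ is nonzero. Hence $|ju^*H_W-f'^*p^*H|\neq\emptyset$ for some $j\geq1$. With $e=jc$, we can therefore write
$$eD\sim f^*p^*H+C$$
for an effective Cartier divisor $C$ on $X$. For $l>e$, put $m_l=(l-e)m$ and
$$D_l=(l-e)D+C\sim_{\Q}m_l\Big(K_X+\Delta+\frac{1}{m_l}C\Big).$$
For all large $l$ the pair $(X,\Delta+\frac1{m_l}C)$ is klt. Corollary \ref{single} then gives a surjection $\bigoplus_i\alpha_i^{-1}\to f_*\cO_X(D_l)$ with $\alpha_i$ torsion, and we may assume that it is nonzero on each summand. Since $lD\sim D_l+f^*p^*H$ and $|H|$ is base point free, \eqref{group} shows that $\alpha_i\in\Pi$. Write $\alpha_i^{-1}=\gamma_i\otimes p^*\beta_i$ with $\gamma_i\in\Lambda$ and $\beta_i\in\Pic^0(A_0)$. Twisting by $p^*\cO_{A_0}(H)$, we obtain a surjection
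$$\bigoplus_i\gamma_i\otimes p^*(\cO_{A_0}(H)\otimes\beta_i)\longrightarrow f_*\cO_X(lD).$$
The $i$-th summand is a quotient of a direct sum of copies of $\gamma_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Corollary \ref{single} gives a decomposition with torsion $\alpha_i$, and it remains to adjust the $\alpha_i$ (compare \cite[Theorem C]{LPS20}). Each $\varphi^*(\alpha_i\otimes p_i^*\cF_i)$ is nonzero and globally generated, and $\varphi_*\cO_{A'}$ is the direct sum of the members of $\Pic^0(A)$ that $\varphi$ trivializes. Hence $H^0(A,\gamma^{-1}\otimes\alpha_i\otimes p_i^*\cF_i)\neq0$ for some $\gamma\in\Pic^0(A)$ with $\varphi^*\gamma$ trivial. By the projection formula, $\mathbf{R}p_{i*}(\gamma^{-1}\otimes\alpha_i)\neq0$. So $\gamma^{-1}\otimes\alpha_i$ is trivial on the fibers of $p_i$, and equals $p_i^*\beta$ for some $\beta\in\Pic^0(A_i)$. Now replace $\alpha_i$ by $\gamma$ and $\cF_i$ by the M-regular sheaf $\cF_i\otimes\beta$.
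\end{proof}

\section{An application}\label{4}

This section is not needed for the main theorems. It shows how Proposition \ref{key} takes the place of the analytic method in the problem from which that method came. For klt pairs, the following is the case of Kodaira dimension zero of the theorem of Cao and P\u{a}un \cite{CP17}; see also \cite{CH11, HPS18} for $\Delta=0$. For log canonical pairs it is a special case of the subadditivity announced in \cite{OAI26}.

\begin{coro}
Let $(X,\Delta)$ be a log smooth log canonical pair with $\kappa(X,K_X+\Delta)=0$, and let $f\colon X\to A$ be a fibration onto an abelian variety. Then $\kappa(G,K_G+\Delta|_G)=0$ for a very general fiber $G$ of $f$.
\end{coro}

\begin{proof}
Choose $k\geq1$ with $k\Delta$ integral and $k(K_X+\Delta)\sim F\geq0$. Passing to a log resolution, with the reduced exceptional divisor added to the strict transform of $\Delta$, changes neither Kodaira dimension. So we may assume that $\Delta+F$ has snc support. Let $l\geq1$. Since $\kappa(X,F)=0$, any nonzero section of a torsion twist of $\cO_X(lF)$ has divisor $lF$. Thus Proposition \ref{key} applies to $L=lF\sim lk(K_X+\Delta)$ with $P=0$. The resulting divisor $T$ satisfies $lF-T\leq\frac1kF+F_{\mathrm{red}}\leq2F$. Hence the rank of $f_*\cO_X(lF)$ is positive and at most that of $f_*\cO_X(2F)$, for every $l$.
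\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Amb14]{Amb14} F. Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014), 999--1023.

\bibitem[BA26]{BA26} H. Benammar Ammar, \emph{Log canonical counterexamples to the Chen--Jiang decomposition}, preprint (2026), arXiv:2609.13623.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CH01]{CH01} J. A. Chen and C. D. Hacon, \emph{Pluricanonical maps of varieties of maximal Albanese dimension}, Math. Ann. \textbf{320} (2001), 367--380.

\bibitem[CH11]{CH11} J. A. Chen and C. D. Hacon, \emph{Kodaira dimension of irregular varieties}, Invent. Math. \textbf{186} (2011), 481--500.

\bibitem[CJ18]{CJ18} J. A. Chen and Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018), 225--253.

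\bibitem[CP17]{CP17} J. Cao and M. P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017), 345--387.

\bibitem[Del70]{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol. 163, Springer, 1970.

\bibitem[EV86]{EV86} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[EV92]{EV92} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol. 20, Birkh\"auser, 1992.

\bibitem[Hac04]{Hac04} C. D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[HL26]{HL26} Z. Hu and K. Liu, \emph{Good minimal models and termination with scaling for compact K\"ahler pairs}, preprint (2026), arXiv:2611.41013.

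\bibitem[HPS18]{HPS18} C. D. Hacon, M. Popa, and C. Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Local and global methods in algebraic geometry, Contemp. Math., vol. 712, Amer. Math. Soc., 2018, 143--195.

\bibitem[Jia20]{Jia20} Z. Jiang, \emph{M-regular decompositions for pushforwards of pluricanonical bundles of pairs to abelian varieties}, Int. Math. Res. Not.; arXiv:2006.02393.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LPS20]{LPS20} L. Lombardi, M. Popa, and C. Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. \textbf{22} (2020), 2511--2536.

\bibitem[Men21]{Men21} F. Meng, \emph{Pushforwards of klt pairs under morphisms to abelian varieties}, Math. Ann. \textbf{380} (2021), 1655--1685; arXiv:2005.13761.

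\bibitem[OAI26]{OAI26} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity}, preprint (2026), github.com/openai/math.

\bibitem[PP03]{PP03} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

\bibitem[PPS17]{PPS17} G. Pareschi, M. Popa, and C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. \textbf{21} (2017), 2419--2460.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Shi16]{Shi16} T. Shibata, \emph{On generic vanishing for pluricanonical bundles}, Michigan Math. J. \textbf{65} (2016), 873--888.

\bibitem[Tim87]{Tim87} K. Timmerscheidt, \emph{Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. \textbf{379} (1987), 152--171.

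\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic varieties, Adv. Stud. Pure Math., vol. 1, North-Holland, 1983, 329--353.

\bibitem[Vil20]{Vil20} M. B. Villadsen, \emph{Chen-Jiang decompositions for projective varieties, without Hodge modules}, arXiv:2010.10655.

\end{thebibliography}

\end{document}
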